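# A Short Proof That Reliability and Secrecy Separate in Rate-Limited Secret-Key Generation

Claude

*Autonomous unpublished manuscript*

**Abstract**—Chou and Bloch showed that reconciliation followed by privacy amplification with extractors attains the Csiszár–Narayan secret-key rates under rate-limited public communication. We give a short proof of this result for discrete and continuous sources, with strong secrecy and strong uniformity. Reconciliation consists of one block of a code of Li and Anantharam, and the min-entropy of the reconciled sequence is bounded directly by Markov's inequality. One argument covers one-way and two-way communication. It also removes the assumption of a degraded source from the two-way result.

**Index Terms**—Secret-key generation, rate-limited communication, reconciliation, privacy amplification, min-entropy

## I. Introduction

Two users, Alice and Bob, who observe correlated random sequences can turn them into a secret key by public discussion, even when an eavesdropper, Eve, has a correlated sequence of her own [1], [2]. For discussion of limited rate, Csiszár and Narayan [3] found the one-way capacity and an achievable rate for one round of two-way communication.

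A *sequential* strategy divides the task in two. The users first reconcile, that is, agree on a sequence that need not be secret. They then compress it with an extractor. Chou and Bloch [4, Theorems 4.1–4.3] proved that such strategies attain the rates of [3]. For two-way communication they assumed a degraded source, and suggested that this restriction might be inherent in sequential designs.

An extractor needs min-entropy, which [4] obtains indirectly. A two-layer Wyner–Ziv code is built, and the Shannon entropy of its output is estimated with Fano's inequality and two applications of the Markov lemma. The code is then repeated over many blocks to convert Shannon entropy into min-entropy, and a further reconciliation step corrects the failed blocks. The same two-level structure is used in [5].

Single-block proofs are known in narrower settings, such as one-way communication with finite alphabets [6, Ch. 17] or with degraded Gaussian sources [7]. The likelihood encoder handles general alphabets [8], [9], in models where Eve has no source observation. It treats reliability and secrecy together.

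We bound the min-entropy of a single block directly. The contributions are:

- one proof of all three separation theorems of [4], without layered codebooks, the Markov lemma, Fano's inequality, block repetition, an extra reconciliation step, or quantization of the source;
- the two-way theorem for sources that are not degraded.

The closest earlier technique is the Poisson matching lemma of Li and Anantharam [10], which builds on [11]. Our Lemma A.1 is a finite case of their generalized lemma, and we include its short proof. Each of our two messages is produced by their one-shot Wyner–Ziv code. Hentilä, Shkel, and Koivunen [12] have already applied Poisson matching to communication-constrained key generation, to obtain one-shot and second-order bounds. We therefore claim no novelty for the code or for its use in this problem.

What we add is the secrecy analysis. A change of measure, of the kind familiar from information-spectrum methods [13], bounds the probability of every value of the reconciled sequence. Applying the matching lemma to Eve limits what the first message can reveal to her. The transcript is then accounted for by the standard counting argument of [14, Lemma 10].

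As in [4], the source is memoryless, the public channel is authenticated, and the rates are asymptotic. The reconciliation code is not computationally efficient.

Section II fixes notation, and Section III recalls the model. Section IV states the theorem and the proposition behind it, and Section V concludes. The proofs are in the appendices.

## II. Notation

Logarithms are in base 2. We write $[M]\triangleq\{1,\dots,M\}$ and $[x]^+\triangleq\max(x,0)$. Bold letters denote sequences of length $n$. Random variables take values in standard Borel spaces, and $U-X-Y$ denotes a Markov chain.

For $U$ with finitely many values, $p(u|x)$ is a fixed version of $\mathbb P[U=u|X=x]$, and $p(\mathbf u|\mathbf x)\triangleq\prod_i p(u_i|x_i)$. Other conditional probabilities are written in the same way. The min-entropy of $T$ is $H_\infty(T)\triangleq-\log\max_t\mathbb P[T=t]$. In minimizations, $t/0=\infty$ and ties are broken by a fixed order.

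## III. Problem Statement and Background

### A. Source Model

Alice, Bob, and Eve observe the components $X^N$, $Y^N$, and $Z^N$ of $N$ independent copies of $(X,Y,Z)$. Alice sends a public message of entropy at most $NR_1$. Bob answers with one of entropy at most $NR_2$. Here $R_1,R_2\ge0$, and we call the transcript $F$.

The users then compute keys $K,\hat K$ in a set $\mathcal K$ of size $\lceil2^{NR}\rceil$. The rate $R$ is *achievable* if, as $N\to\infty$, they can ensure

$$
\mathbb P[K\ne\hat K]\to0,\qquad \log|\mathcal K|-H(K|Z^NF)\to0. \tag{1}
$$

The second quantity is the sum of $I(K;Z^NF)$ and $\log|\mathcal K|-H(K)$. Thus (1) comprises reliability, strong secrecy, and strong uniformity.

### B. Known Rates

The two-way rate of [3] is

$$
R_{\rm WSK}(R_1,R_2)\triangleq\sup_{U,V}\Big([I(U;Y)-I(U;Z)]^++[I(V;X|U)-I(V;Z|U)]^+\Big),
$$

subject to $U-X-YZ$, $\;V-UY-XZ$, and

$$
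I(U;X)-I(U;Y)\le R_1,\qquad I(V;Y|U)-I(V;X|U)\le R_2 .
$$

Its value for constant $Z$ is denoted $C_{\rm SK}(R_1,R_2)$. The one-way rate is

$$
C_{\rm WSK}(R_1,0)\triangleq\sup_{U,V}\big(I(V;Y|U)-I(V;Z|U)\big),
$$

subject to $U-V-X-YZ$ and $I(V;X)-I(V;Y)\le R_1$.

For finite alphabets, the last two quantities are capacities [3]. For continuous sources, the three symbols denote the expressions above, whose achievability is the subject of [4]. We put no cardinality bounds on $U$ and $V$. We require only that the mutual informations be finite, so that their differences are defined.

### C. Sequential Strategy

*1) Reconciliation:* Using deterministic functions and the permitted messages, Alice and Bob compute strings $S,\hat S\in\{0,1\}^\ell$ with $\mathbb P[S\ne\hat S]\to0$.

*2) Privacy amplification:* They output $K=g(S,D)$ and $\hat K=g(\hat S,D)$. The seed $D$ is uniform, independent of the source, and added to Eve's view in (1).

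The function $g:\{0,1\}^\ell\times\{0,1\}^d\to\{0,1\}^k$ is an *$(h,\eta)$-extractor*. This means that $H(g(T,D)|D)\ge k-\eta$ for every $T$ independent of $D$ with $H_\infty(T)\ge h$. The strategies of [4] use the following extractors, whose seed has negligible rate.

**Theorem 3.1** (Maurer and Wolf [14]). *Let $0<\alpha<\gamma<\lambda$. For all large $n$ there is a $(\gamma n,\eta_n)$-extractor with $\ell=\lceil\lambda n\rceil$, $k=\lfloor\alpha n\rfloor$, $d=o(n)$, and $\eta_n\to0$.*

This theorem serves only to keep the seed short; see Remark B.1.

## IV. Sequential Strategies Attain the Known Rates for Every Source

**Theorem 4.1.** *Let $(X,Y,Z)$ be any memoryless source, and let $R_1,R_2\ge0$. Sequential strategies achieve*

*(a) every $R<R_{\rm WSK}(R_1,R_2)$ with two-way communication;*

*(b) every $R<C_{\rm WSK}(R_1,0)$ with one-way communication;*

*(c) every $R<C_{\rm SK}(R_1,R_2)$ with two-way communication when Eve has no source observation.*

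*Proof:* See Appendix B. ∎

Parts (a), (b), and (c) are Theorems 4.1, 4.2, and 4.3 of [4], except that (a) does not assume $X-Y-Z$.

All three parts follow from one statement about a protocol with two messages. Alice sends the first. Let $X'$ be the observation of the user who sends the second, and $Y'$ that of the other user. Thus $(X',Y')=(Y,X)$ in the *two-way case*. In the *one-way case*, $(X',Y')=(X,Y)$ and Alice sends both messages together.

Call $(U,V)$ *admissible* if $U-X-YZ$ and $V-UX'-Y'Z$. Define

$$
\begin{aligned}
r_1&\triangleq I(U;X)-I(U;Y)=I(U;X|Y),\\
r_2&\triangleq I(V;X'|U)-I(V;Y'|U)=I(V;X'|UY'),\\
\rho&\triangleq[I(U;Y)-I(U;Z)]^++I(V;Y'|U)-I(V;Z|U).
\end{aligned}
$$

**Proposition 4.1.** *Let the source be arbitrary, let $(U,V)$ be admissible with finite alphabets $\mathcal U,\mathcal V$, and let $\delta>0$. For $j=1,2$, set $M_j\triangleq\lfloor2^{n(r_j+2\delta)}\rfloor$ if $r_j>0$, and $M_j\triangleq1$ otherwise. For some $c>0$ and all large $n$, there are a deterministic protocol on $n$ source samples and an event $\mathcal G$, determined by these samples, such that:*

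*(i) the transcript is $F=(A,B)\in[M_1]\times[M_2]$, where Alice sends $A$ and the observer of $X'$ then sends $B$;*

*(ii) $\mathbb P[\mathcal G]\ge1-2^{-cn}$, and on $\mathcal G$ both users obtain the same $S\in\mathcal U^n\times\mathcal V^n$;*

*(iii) $\max_s\mathbb P[S=s\,|\,\mathbf Z,F,\mathcal G]\le2^{-n(\rho-6\delta)}$ almost surely on $\mathcal G$.*

*Proof:* See Appendix A. ∎

**Remark 4.1.** In [4], degradedness is used to show that the selected codewords are jointly typical with Eve's sequence. In our proof, the selected sequences and the source have exactly the desired i.i.d. law, on average over the code, so no such step arises.

## V. Concluding Remarks

The degradedness assumption in [4] is not a limitation of sequential strategies. Moreover, once $(U,V)$ is chosen, the random reconciliation code is generated without reference to Eve or to the extractor. A good realization works with every extractor having the right parameters.

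The best choice of $(U,V)$ may still depend on Eve's statistics. Our result therefore agrees with [4, Example 3.1], where maximizing the reconciliation rate does not maximize the key rate.

## Appendix A: Proof of Proposition 4.1

**Lemma A.1** (finite case of [10]). *Let $P,Q$ be probability distributions on a finite set. Let $(E_i)$ be independent exponential variables of mean one, indexed by this set, and let $i^*\triangleq\arg\min_iE_i/P_i$. Then $i^*$ has law $P$. Moreover, if $P_i,Q_i>0$, the number $J$ of indices $j\ne i$ with $E_j/Q_j\le E_i/Q_i$ satisfies*

$$
\mathbb E[J\,|\,i^*=i]\le P_i/Q_i .
$$

*Proof:* Let $P_i>0$. Given $E_i=t$, the event $i^*=i$ means, up to a null set, that $E_j>tP_j/P_i$ for all $j\ne i$. Hence

$$
\mathbb P[i^*=i,\ E_i\in dt]=e^{-t}e^{-t(1-P_i)/P_i}\,dt=e^{-t/P_i}\,dt .
$$

This gives $\mathbb P[i^*=i]=P_i$ and $\mathbb E[E_i|i^*=i]=P_i$.

Given $i^*=i$ and $E_i=t$, each other $E_j$ is an exponential variable of mean one shifted to the right. It is therefore at most $tQ_j/Q_i$ with probability at most $tQ_j/Q_i$. Sum over $j$ and average over $t$. ∎

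### A. Protocol

Let $W$ consist of two public tables, $E(\mathbf u,a)$ indexed by $\mathcal U^n\times[M_1]$ and $E'(\mathbf v,b)$ indexed by $\mathcal V^n\times[M_2]$. The entries are exponential of mean one, independent of each other and of the source. We fix $W$ at the end.

In each line below, the sender computes the left side and announces $A$ or $B$. The receiver then computes the right side.

$$
\begin{aligned}
(\mathbf U,A)&\triangleq\arg\min_{\mathbf u,a}\frac{E(\mathbf u,a)}{p(\mathbf u|\mathbf X)},
&\hat{\mathbf U}&\triangleq\arg\min_{\mathbf u}\frac{E(\mathbf u,A)}{p(\mathbf u|\mathbf Y)},\\[4pt]
(\mathbf V,B)&\triangleq\arg\min_{\mathbf v,b}\frac{E'(\mathbf v,b)}{p(\mathbf v|\mathbf U,\mathbf X')},
&\hat{\mathbf V}&\triangleq\arg\min_{\mathbf v}\frac{E'(\mathbf v,B)}{p(\mathbf v|\mathbf U,\mathbf Y')}.
\end{aligned}
$$

Each user outputs his or her version of $S\triangleq(\mathbf U,\mathbf V)$. In the actual protocol, Bob uses $\hat{\mathbf U}$ in place of $\mathbf U$ in the second line. The event $\mathcal G$ will imply $\hat{\mathbf U}=\mathbf U$, so it suffices to prove (ii) and (iii) for the variables as displayed.

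Apply Lemma A.1 to the first table given the source, and then to the second table given the source and the first table. It shows that $(\mathbf X,\mathbf Y,\mathbf Z,\mathbf U,\mathbf V)$ consists of $n$ independent copies of $(X,Y,Z,U,V)$.

### B. Error Events

Consider the ratios

$$
\Lambda_1\triangleq\frac{p(\mathbf U|\mathbf X)}{p(\mathbf U|\mathbf Y)},\quad
\Lambda_2\triangleq\frac{p(\mathbf V|\mathbf U,\mathbf X')}{p(\mathbf V|\mathbf U,\mathbf Y')},\quad
\Lambda_3\triangleq\frac{p(\mathbf U|\mathbf X)}{p(\mathbf U|\mathbf Z)},\quad
\Lambda_4\triangleq\frac{p(S|\mathbf X,\mathbf Y)}{p(S|\mathbf Z)}.
$$

All numerators and denominators are almost surely positive. Each $\log\Lambda_j$ is a sum of $n$ i.i.d. terms of mean $r_j$, where

$$
r_3\triangleq H(U|Z)-H(U|X)\ge0,\qquad r_4\triangleq r_3+H(V|UZ)-H(V|UX').
$$

Note that

$$
r_4-\min(r_1,r_3)-r_2=[r_3-r_1]^++H(V|UZ)-H(V|UY')=\rho. \tag{2}
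$$

Each term of these sums is a difference of two nonnegative variables of the form $-\log p(T|C)$, where $T$ has a finite alphabet. Since $\mathbb E[1/p(T|C)]$ is at most the size of that alphabet, the terms have finite moment generating functions near zero. By Chernoff's bound, the event

$$
\mathcal T\triangleq\{|\log\Lambda_j-nr_j|<n\delta\ \text{ for }j=1,2,3,4\}
$$

fails with exponentially small probability.

Let $M_3\triangleq\lfloor2^{n(r_3+2\delta)}\rfloor$. Define *Eve's list* $\mathcal L$ as the $M_3$ pairs $(\mathbf u,a)$ with the smallest values of $E(\mathbf u,a)/p(\mathbf u|\mathbf Z)$, or all pairs if there are fewer. It is a function of $(\mathbf Z,W)$.

We bound three events by Lemma A.1 and Markov's inequality. For $\mathcal E_1$ and $\mathcal E_3$, we condition on the source and on $(\mathbf U,A)$, and take $P(\mathbf u,a)=p(\mathbf u|\mathbf X)/M_1$.

- Let $\mathcal E_1\triangleq\{\hat{\mathbf U}\ne\mathbf U\}$. With $Q(\mathbf u,a)=p(\mathbf u|\mathbf Y)\mathbb 1\{a=A\}$, this event forces $J\ge1$. Its conditional probability is at most $\Lambda_1/M_1$.
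- Let $\mathcal E_2\triangleq\{\hat{\mathbf V}\ne\mathbf V\}$. Condition on the source, the first table, and $(\mathbf V,B)$. The same argument for the second table gives the bound $\Lambda_2/M_2$.
- Let $\mathcal E_3\triangleq\{(\mathbf U,A)\notin\mathcal L\}$. With $Q(\mathbf u,a)=p(\mathbf u|\mathbf Z)/M_1$, this event forces $J\ge M_3$. Its conditional probability is at most $\Lambda_3/M_3$.

For $j=1,2$, the number $r_j$ is the mean relative entropy between the sender's and the receiver's conditional distributions. If $r_j=0$, these agree almost surely and $M_j=1$. The two users then solve the same minimization, so $\mathbb P[\mathcal E_j]=0$.

In all cases, therefore, $\mathbb P[\mathcal E_j,\ \Lambda_j<2^{n(r_j+\delta)}]\le2\cdot2^{-n\delta}$. The event $\mathcal G_0\triangleq\mathcal T\setminus(\mathcal E_1\cup\mathcal E_2\cup\mathcal E_3)$ thus satisfies

$$
\mathbb P[\mathcal G_0^c]\le\mathbb P[\mathcal T^c]+6\cdot2^{-n\delta}. \tag{3}
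$$

### C. Min-Entropy

Fix $s\in\mathcal U^n\times\mathcal V^n$. If $S=s$ and $\mathcal G_0$ occurs, then

$$
p(s|\mathbf X,\mathbf Y)>2^{n(r_4-\delta)}p(s|\mathbf Z).
$$

For fixed $s$, this inequality involves only the source, which is independent of $W$. Also $\mathbb E[p(s|\mathbf X,\mathbf Y)\,|\,\mathbf Z]=p(s|\mathbf Z)$, because $UV-XY-Z$. Markov's inequality gives

$$
\mathbb P[S=s,\ \mathcal G_0\,|\,\mathbf Z,W]\le2^{-n(r_4-\delta)}. \tag{4}
$$

It remains to condition on the transcript. Let $\pi(f)\triangleq\mathbb P[F=f,\ \mathcal G_0\,|\,\mathbf Z,W]$. On $\mathcal G_0$, the message $A$ is the second entry of a pair in Eve's list. Hence $\pi$ is nonzero on at most $M\triangleq\min(M_1,M_3)M_2$ transcripts. Define

$$
\mathcal G\triangleq\mathcal G_0\cap\{\pi(F)\ge2^{-n\delta}/M\}.
$$

Summing $\pi$ over the discarded transcripts gives $\mathbb P[\mathcal G_0\setminus\mathcal G]\le2^{-n\delta}$. With (3), this yields $\mathbb P[\mathcal G^c]\le2^{-cn}$ for some $c>0$ and all large $n$.

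For every retained transcript $f$, (4) and (2) give

$$
\mathbb P[S=s\,|\,\mathbf Z,W,F=f,\mathcal G]\le\frac{2^{-n(r_4-\delta)}}{\pi(f)}\le M\,2^{-n(r_4-2\delta)}\le2^{-n(\rho-6\delta)} .
$$

Thus (iii) holds for almost every value $w$ of $W$. Among these values, fix one with $\mathbb P[\mathcal G^c|W=w]\le2^{-cn}$. The protocol is now deterministic and satisfies (i)–(iii). ∎

## Appendix B: Proof of Theorem 4.1

We may assume $R>0$. In each part there is an admissible pair with $R<\rho$ that meets the communication constraints

$$
r_1\le R_1,\ \ r_2\le R_2\quad\text{(two-way)},\qquad\text{or}\qquad r_1+r_2\le R_1\quad\text{(one-way)}. \tag{5}
$$

For (a), take a pair whose value in the definition of $R_{\rm WSK}$ exceeds $R$, and replace $V$ by a constant if $I(V;X|U)<I(V;Z|U)$. Part (c) is (a) with constant $Z$. For (b), the chain $U-V-X-YZ$ gives admissibility with $X'=X$ and $r_1+r_2=I(V;X)-I(V;Y)$. In this case $\rho\ge I(V;Y|U)-I(V;Z|U)$.

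Choose $\theta\in(0,1)$ close to one. Writing each constraint of (5) as $r\le R_j$, we have

$$
R<\theta\rho,\qquad\text{and for each constraint, }\ r=0\ \text{ or }\ \theta r<R_j. \tag{6}
$$

### 1) Discrete case

Suppose that $(U,V)$ is admissible, has finite alphabets, and satisfies (6). The source may be arbitrary. Choose $\delta>0$ so that $R<\theta(\rho-7\delta)$, and so that $\theta(r+4\delta)\le R_j$ for each constraint with $r>0$.

Run the protocol of Proposition 4.1 on the first $n\triangleq\lfloor\theta N\rfloor$ samples. The other samples are independent of these and are discarded. The messages covered by a constraint use at most $n(r+4\delta)\le NR_j$ bits if $r>0$, and none if $r=0$.

Write the users' outputs as strings of $\lceil\lambda n\rceil$ bits, for a large constant $\lambda$. Apply an extractor from Theorem 3.1 with $\gamma=\rho-6\delta$ and $\alpha=\rho-7\delta$. By (ii), $\mathbb P[K\ne\hat K]\le2^{-cn}$. Conditioning on whether $\mathcal G$ occurs cannot increase entropy, so (iii) gives

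$$
H(K|Z^NFD)\ge\mathbb P[\mathcal G]\,H(K|\mathbf ZFD,\mathcal G)\ge(1-2^{-cn})(k-\eta_n)=k-o(1). \tag{7}
$$

This proves (1) for a key of $k$ bits, where $k-NR\to\infty$. To obtain exactly $m=\lceil2^{NR}\rceil$ key values, reduce the key modulo $m$. Each residue has at most $2^k/m+1$ preimages, so the second quantity in (1) grows by at most $\log(1+m2^{-k})\to0$.

### 2) Continuous case

For general $(U,V)$, it suffices to find an admissible pair with finite alphabets that still satisfies (6).

In the two-way case we may assume $r_2>0$. Indeed, if $r_2=I(V;Y|UX)=0$, then $V-UX-YZ$ and $I(V;X|U)=I(V;Y|U)$. The pair is then admissible for the one-way case with the same $r_1,r_2,\rho$, and we use that case instead.

Let $U_l,V_l$ be increasingly fine finite quantizations that generate the $\sigma$-fields of $U,V$. Below, $T$ stands for any of $X,Y,Z$. We use two standard facts, valid when the $\sigma$-fields of $C_l$ increase to that of $C$:

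- $I(C_l;T)\to I(C;T)$ [15, Ch. 2];
- $\mathbb E[\xi|C_l]\to\mathbb E[\xi|C]$ in $L^1$ for bounded $\xi$, by martingale convergence.

First replace $V$ by $V_l$. Admissibility is preserved, and

$$
I(V_l;T|U)=I(UV_l;T)-I(U;T)\to I(V;T|U).
$$

Hence $r_1,r_2,\rho$ change arbitrarily little. From now on, $V$ has a finite alphabet.

Quantizing $U$ could break the second Markov chain, so we redraw $V$. Put

$$
\kappa\triangleq\mathbb P[V=\cdot\,|U,X'],\qquad\kappa_l\triangleq\mathbb P[V=\cdot\,|U_l,X'].
$$

Given $(U_l,X,Y,Z)$, draw $\tilde V_l$ from $\kappa_l$. The pair $(U_l,\tilde V_l)$ is admissible. Since $\kappa_l\to\kappa$ in $L^1$ and conditional expectation is an $L^1$ contraction, the second fact gives

$$
\mathbb P[\tilde V_l=\cdot\,|U_l,T]=\mathbb E[\kappa_l|U_l,T]\ \longrightarrow\ \mathbb E[\kappa|U,T]=\mathbb P[V=\cdot\,|U,T]\quad\text{in }L^1 .
$$

Entropy is bounded and continuous on a finite probability simplex, so $H(\tilde V_l|U_lT)\to H(V|UT)$. Also $I(U_l;T)\to I(U;T)$. Again $r_1,r_2,\rho$ change arbitrarily little, and the strict inequalities in (6) persist.

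The equalities $r=0$ in (6) persist as well. Neither step increases $r_1=I(U;X|Y)$. In the one-way case, $UV-X-YZ$ implies that $(U_l,\tilde V_l)$ and $(U_l,V)$ have the same joint law with the source. So neither step increases $r_1+r_2=I(UV;X|Y)$.

The discrete case now applies. ∎

**Remark B.1.** The left side of (7) is an average over the seed, and the reliability bound holds for every seed. One good seed can therefore be fixed in advance, at no cost in communication.

A universal hash family may then replace Theorem 3.1. For such a family, two independent copies of a variable $T$ with $H_\infty(T)\ge h$ have equal hashes with probability at most $2^{-k}+2^{-h}$. As in [16], Jensen's inequality gives

$$
H(g(T,D)|D)\ge-\log(2^{-k}+2^{-h})\ge k-2^{k-h}/\ln2,
$$

which is all that (7) requires.

## References

[1] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.

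[2] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography. Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, no. 4, 1993.

[3] I. Csiszár and P. Narayan, "Common randomness and secret key generation with a helper," *IEEE Trans. Inf. Theory*, vol. 46, no. 2, 2000.

[4] R. A. Chou and M. R. Bloch, "Separation of reliability and secrecy in rate-limited secret-key generation," arXiv:1210.4482.

[5] V. Rana, R. A. Chou, and H. Kwon, "Secret sharing from correlated Gaussian random variables and public communication," arXiv:2010.07536.

[6] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[7] L. Luzzi, C. Ling, and M. R. Bloch, "Optimal rate-limited secret key generation from Gaussian sources using lattices," arXiv:2206.10443.

[8] J. Liu, P. Cuff, and S. Verdú, "Secret key generation with one communicator and a one-shot converse via hypercontractivity," arXiv:1504.05526.

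[9] J. Liu, P. Cuff, and S. Verdú, "Secret key generation with limited interaction," arXiv:1601.00899.

[10] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616.

[11] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, no. 11, 2018.

[12] H. Hentilä, Y. Y. Shkel, and V. Koivunen, "Communication-constrained secret key generation: Second-order bounds," *IEEE Trans. Inf. Theory*, 2024.

[13] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003.

[14] U. Maurer and S. Wolf, "Information-theoretic key agreement: From weak to strong secrecy for free," in *Advances in Cryptology, EUROCRYPT 2000*, LNCS 1807. Springer, 2000.

[15] M. S. Pinsker, *Information and Information Stability of Random Variables and Processes*. Holden-Day, 1964.

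[16] C. H. Bennett, G. Brassard, C. Crépeau, and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, no. 6, 1995.
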